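\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\def\kbar{{\mathchar'26\mkern-9muk}}
\def\Tr{{\rm Tr\,}}
\def\cS{{\cal S}}
\numberwithin{equation}{section}
\begin{document}

\title{Spinors on the truncated Heisenberg space: torsion and
renormalisability of the non-orientable Gross-Neveu model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantise the spinor model which Buri\'c, Madore and Nenadovi\'c obtained
by dimensional reduction from the truncated Heisenberg space, with the most
general rotation-invariant quartic interaction. We prove that it is
renormalisable to all orders for every nonzero coupling to the torsion,
apart from one degenerate value, and that this coupling is not renormalised.
In particular the noncommutative Gross-Neveu model with $0<\Omega<1$ is
renormalisable with all six of its vertices; the theorem of
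Vignes-Tourneret covers the three orientable ones. Without the torsion the
general model fails to be renormalisable at the second order.
\end{abstract}

\section{Introduction}

The standard example of a renormalisable noncommutative field theory is the
Grosse-Wulkenhaar (GW) model \cite{GW}, in which an oscillator potential
cures the UV/IR mixing \cite{MRS} of the scalar field on the Moyal space.
Its fermionic counterpart is the noncommutative version of the Gross-Neveu
(GN) model \cite{GN} in two euclidean dimensions,
\begin{equation}
 \cS_{GN}=\int\bar\psi\,\big(-i\gamma^\mu\partial_\mu
 +\Omega\,\gamma^\mu\tilde x_\mu+\tilde m+m_5\gamma_5\big)\psi
 +V_{o}+V_{no}.                                          \label{GN}
\end{equation}
As the fields under the integral can be permuted only cyclically, there are
six quartic vertices. Three of them, $V_o$, have the ordering
$\bar\psi\psi\bar\psi\psi$ and are called orientable; the other three,
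$V_{no}$, have the ordering $\bar\psi\bar\psi\psi\psi$ and are called
non-orientable. Vignes-Tourneret proved in 2006 that (\ref{GN}) with
$V_{no}=0$ and $0\le\Omega<1$ is renormalisable to all orders \cite{VT}.
The one-loop $\beta$-functions \cite{LVW} and the parametric representation
of models of this type \cite{RT} were also obtained for orientable vertices.
The complete model has been expected to be renormalisable
\cite{thesis,Wallet}, but we know of no proof.

The coordinate-dependent terms in these actions have a geometric origin. The
GW potential is the curvature of the truncated Heisenberg space \cite{BW}.
Buri\'c, Madore and Nenadovi\'c \cite{BMN} coupled a Dirac spinor to the
torsion of the same space and found, after dimensional reduction, a Dirac
operator with two real coupling constants $a$ and $b$. For $b=0$ they
identified it with the operator in (\ref{GN}), so that the theorem of
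\cite{VT} applies once an orientable interaction is added. This leaves out
$b\neq0$, and it leaves out the non-orientable vertices, which the geometry
does not forbid. Nor does it show that the torsion is of any help, since the
orientable model is renormalisable already at $\Omega=0$. A geometric origin
is by itself no guarantee: the gauge model on the same space has nonlocal
divergences \cite{BNP}.

We show here that both restrictions can be removed. The couplings $a$ and
$b$ combine into one complex number $q$, which equals 1 when the torsion is
decoupled. For every $q\neq0,1$ the model with an arbitrary
rotation-invariant quartic interaction is renormalisable to all orders, and
$q$ is not renormalised. At $q=1$ the statement is false. The torsion is
therefore what makes the general model renormalisable.

Our proof does not use the multiscale analysis or the vertex oscillations of
\cite{VT}. We expand the propagator in Weyl operators, as is done in the
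twisted reduced models \cite{GO}. An amplitude then becomes an integral over
a linear space, and power counting becomes linear algebra; the rank formula
which we need is that of the bias matroid of a gain graph \cite{Z}. The
subtractions are made by extension of distributions, following Epstein and
Glaser \cite{EG,BF}; for commutative theories this method was formulated in
terms of arrangements of subspaces in \cite{BBK}. The role of disconnected
subgraphs in noncommutative power counting was recognised in \cite{CR}, and
the divergent subgraphs which we call type III correspond to the `critical'
ones discovered in \cite{VT}. The new ingredient is the treatment of the
faces which meet a fermion line on both of its sides.

In Section~2 we define the model and its propagator. In Section~3 we find
the divergent subgraphs. In Section~4 we subtract the divergences, identify
the counterterms and examine $q=1$. Section~5 contains a discussion, and two
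analytic estimates are proved in the Appendix.

\section{Spinors on the truncated Heisenberg space}

The truncated Heisenberg algebra has three generators,
\begin{equation}
 [\mu x,\mu y]=i\epsilon(1-\mu z),\quad
 [\mu x,\mu z]=i\epsilon\{\mu y,\mu z\},\quad
 [\mu y,\mu z]=-i\epsilon\{\mu x,\mu z\},
\end{equation}
where $\mu$ is a mass and $\epsilon>0$. The subspace $z=0$ is the Moyal
plane, $[x,y]=i\kbar$ with $\kbar=\epsilon\mu^{-2}$. On it the frame
derivations are $ie_\alpha\psi=[P_\alpha,\psi]$, where
\begin{equation}
 P_1=-y/\kbar,\qquad P_2=x/\kbar,\qquad [P_1,P_2]=i/\kbar .
\end{equation}
We start from the reduced Dirac operator of \cite{BMN},
\begin{equation}
 D=i\gamma^\alpha e_\alpha-A-B\gamma_3
 +\tfrac12(a\epsilon_{\alpha\beta}+b\delta_{\alpha\beta})\,
 \mu^2x^\alpha\gamma^\beta .                              \label{D}
\end{equation}
Here $\alpha,\beta=1,2$ and $\gamma_1,\gamma_2,\gamma_3$ are the Pauli
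matrices. We treat the masses $A$ and $B$ as free, possibly complex,
parameters.

Let us write vectors of the plane as complex numbers, $\xi=\xi_1+i\xi_2$,
and introduce the Weyl operators $U(\xi)=e^{i\xi_\alpha P_\alpha}$. They
satisfy
\begin{equation}
 U(\xi)U(\eta)=e^{-\frac{i}{2\kbar}(\xi_1\eta_2-\xi_2\eta_1)}\,U(\xi+\eta),
 \qquad \Tr U(\xi)=2\pi\kbar\,\delta^2(\xi).              \label{Weyl}
\end{equation}
Expressing $x^\alpha$ through $P_\alpha$ we find
$D=\gamma^\alpha\Pi_\alpha-A-B\gamma_3$, with
\begin{equation}
 \Pi_1\psi=(q_1P_1+q_2P_2)\psi-\psi P_1,\qquad
 \Pi_2\psi=(q_1P_2-q_2P_1)\psi-\psi P_2,
\end{equation}
\begin{equation}
 q=q_1+iq_2=1+\frac\epsilon2\,(a+ib).                     \label{q}
\end{equation}
Consequently
\begin{equation}
 e^{i\xi\cdot\Pi}\,\psi=U(q\xi)\,\psi\,U(-\xi),\qquad
 [\Pi_1,\Pi_2]=iF,\qquad F=(|q|^2-1)/\kbar .              \label{Pi}
\end{equation}

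In (\ref{D}) we took $x^\alpha\psi$ to be the product in the algebra. If it
is read as the symmetrised product, which is the pointwise product used in
(\ref{GN}), the two Weyl operators in (\ref{Pi}) become $U((1+w)\xi)$ and
$U(-(1-w)\xi)$, with $w=\epsilon(a+ib)/4$. Replacing $\xi$ by $\xi/(1-w)$
multiplies the two entries of $\gamma^\alpha\Pi_\alpha$ by mutually conjugate
constants, which are absorbed in a rescaling and a spin rotation of the
fields. We thus return to (\ref{Pi}), with $q=(1+w)/(1-w)$. In particular
the model (\ref{GN}) has
\begin{equation}
 q=\frac{1+\Omega}{1-\Omega},                             \label{qOmega}
\end{equation}
or the inverse value, depending on the sign convention for $\Omega$.

The integral on the Moyal plane is $2\pi\kbar\,{\rm Tr}$, and we absorb the
constant in the fields. The action which we shall quantise is
\begin{equation}
 \cS=\Tr\bar\psi D\psi+V,\qquad
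 V=\lambda_{ijkl}\,\Tr\bar\psi_i\psi_j\bar\psi_k\psi_l
  +\lambda'_{ijkl}\,\Tr\bar\psi_i\bar\psi_j\psi_k\psi_l .  \label{S}
\end{equation}
The indices label spin and any finite number of colours. We require only
that the couplings be invariant under the rotations $\psi\to W\psi$,
$\bar\psi\to\bar\psi W^{-1}$, $W=e^{-i\varphi\gamma_3/2}$. We call them
reflection-invariant if they are also invariant under $W=\gamma_1$. For one
colour there are four orientable and six non-orientable couplings. Three of
each kind are reflection-invariant: in a basis with real $\gamma_1,\gamma_2$
they are the three pairings of the spin indices, that is, the six vertices
of \cite{VT}.

Both orderings are natural in the geometric setting. As in the
Einstein-Cartan theory \cite{HD}, a fluctuating torsion produces quartic
terms, but now a fluctuation $\sigma$ can multiply $\psi$ from either side.
If we eliminate $\sigma$ from
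$\Tr(\frac12\sigma^2+\bar\psi\Gamma\sigma\psi+\bar\psi\Gamma'\psi\sigma)$,
with $\Gamma,\Gamma'$ combinations of 1 and $\gamma_3$, the cross term is
the non-orientable vertex
$-\Tr\bar\psi_i\bar\psi_j(\Gamma'\psi)_j(\Gamma\psi)_i$.

To find the propagator we put $D'=\gamma^\alpha\Pi_\alpha+A-B\gamma_3$, so
that
\begin{equation}
 Q=DD'=D'D=\Pi_\alpha\Pi_\alpha-F\gamma_3+B^2-A^2 .
\end{equation}
We assume that $Q$ is invertible:
\begin{equation}
 A^2-B^2\notin\{0,2|F|,4|F|,\dots\}\ \ \text{if }F\neq0,\qquad
 A^2-B^2\notin[0,\infty)\ \ \text{if }F=0 .               \label{mass}
\end{equation}
The euclidean mass term of \cite{VT}, where the $\gamma$-matrices are
antihermitian, corresponds to imaginary $A$ and satisfies (\ref{mass}). We
return to the massless case in Section~4. With a proper-time cutoff
$0<\tau\le1$ the propagator is
\begin{equation}
 \Delta_\tau=D'Q^{-1}e^{-\tau Q}=\int d^2\xi\;s(\xi)\,e^{i\xi\cdot\Pi}.
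                                                          \label{prop}
\end{equation}
We split its kernel into a leading and a soft part, $s=s^0+s^1$,
\begin{equation}
 s^0(\xi)=-\frac{i\gamma^\alpha\xi_\alpha}{2\pi|\xi|^2}\,
 \big(e^{-|\xi|^2/4}-e^{-|\xi|^2/4\tau}\big),             \label{s0}
\end{equation}
in a fixed unit of length. We shall need the following properties, which are
derived in the Appendix.
\begin{itemize}
\item[(K1)] For $\tau>0$ the kernels $s^0,s^1$ are Schwartz functions. On
each set $|\xi|\ge c>0$ they converge in all Schwartz seminorms as
$\tau\to0$.
\item[(K2)] Uniformly in $\tau$, their derivatives of order $k\geq 0$ obey
$|\partial^ks^0|\le C_k|\xi|^{-1-k}$ and
$|\partial^ks^1|\le C_k|\xi|^{-1/2-k}$.
\item[(K3)] Both satisfy $s^j(e^{i\varphi}\xi)=Ws^j(\xi)W^{-1}$. In addition
$s^0(\bar\xi)=\gamma_1s^0(\xi)\gamma_1$.
\end{itemize}

\section{Power counting}

From now on $q\neq0$. By (\ref{Pi}) and (\ref{prop}) the contraction of two
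matrix elements of the field is
\begin{equation}
 \langle\psi_{mn}\,\bar\psi_{kl}\rangle
 =\int d^2\xi\;s(\xi)\,U(q\xi)_{ml}\,U(-\xi)_{kn}.        \label{Wick}
\end{equation}
Each line is thus a ribbon with a variable $\xi_\ell$; its left side carries
$U(q\xi_\ell)$ and its right side $U(-\xi_\ell)$. Let $G$ be a connected
graph which has external legs, and let $E$ be its set of lines. For both
kinds of vertices $G$ is drawn on a closed oriented surface, which it
divides into faces. We denote by $L(\ell)$ and $R(\ell)$ the faces on the
two sides of $\ell$. A face is broken if an external leg ends in it.

We attach Schwartz test operators to the external legs. Every face gives a
trace, and by (\ref{Weyl}) the amplitude is, for fixed spin and colour
indices and up to the couplings and the combinatorial weight,
\begin{equation}
 {\cal A}_G=\int\prod_{\ell\in E}d^2\xi_\ell\,s(\xi_\ell)
 \prod_{f\ \rm unbroken}2\pi\kbar\,\delta^2(Y_f)\;\Phi(\xi),\qquad
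 Y_f=q\!\sum_{L(\ell)=f}\!\xi_\ell-\!\sum_{R(\ell)=f}\!\xi_\ell .
                                                          \label{amp}
\end{equation}
The function $\Phi$ is the product of the quadratic phases and of the traces
along the broken faces. It is smooth, with polynomially bounded derivatives.
External propagators can be included in the test operators: by (K1) and
(K2), $\Delta_\tau j$ converges in the Schwartz topology for every Schwartz
$j$.

For any numbers $u_f$ attached to the faces we have the identity
\begin{equation}
 \sum_f u_fY_f=\sum_{\ell\in E}\big(q\,u_{L(\ell)}-u_{R(\ell)}\big)\,\xi_\ell .
                                                          \label{u}
\end{equation}
If this vanishes and $u=0$ on the broken faces, then $u=0$ everywhere. The
constraints in (\ref{amp}) are therefore independent, and ${\cal A}_G$ is an
integral, finite for $\tau>0$, over the complex linear space
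\begin{equation}
 Z_E=\{\xi\in\mathbb C^E:\ Y_f=0\ \text{for all unbroken }f\}.
\end{equation}

The effect of the torsion is seen in a simple example. Contracting two
opposite fields of a non-orientable vertex we obtain a crossed tadpole, such
as
\begin{equation}
 \int d^2\xi\;\Tr\!\big(\bar\psi\,U(q\xi)\big)\,s(\xi)\,
 \Tr\!\big(\psi\,U(-\xi)\big).                            \label{tad}
\end{equation}
Join $n$ of these in a chain by lines with variables $\eta_i$. The face
between two consecutive tadpoles lies on both sides of the connecting line,
and its constraint is
\begin{equation}
 q\,\xi_{i+1}-\xi_i+(q-1)\,\eta_i=0 .
\end{equation}
For $q=1$ all $\xi_i$ are equal and we meet $\int d^2\xi\,|\xi|^{-n}$: this
is the UV/IR mixing. For $q\neq1$ the constraint fixes $\eta_i$ and leaves
the $\xi_i$ independent, so that their singularities do not accumulate. We
now extend this observation to all graphs.

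A subgraph is a subset $H\subset E$ together with the endpoints of its
lines. Let $Z_H$ be the projection of $Z_E$ to $\mathbb C^H$ and let $r(H)$
be its complex dimension. The degree of divergence of the integral, when all
$\xi_\ell$ with $\ell\in H$ tend to zero, is
\begin{equation}
 \omega(H)=|H|-2r(H).
\end{equation}
Cutting the surface along $H$ we divide it into regions. We call a region
{\it closed} if it contains no broken face and there is a nonzero function
$u$ on its faces such that $q\,u_{L(\ell)}=u_{R(\ell)}$ for all lines $\ell$
inside it. Such $u$ vanishes nowhere and is unique up to a factor. All other
regions are {\it open}; there is at least one of them. The linear relations
among the $\xi_\ell$, $\ell\in H$, are those combinations (\ref{u}) of the
constraints from which the other lines drop out. Hence
\begin{equation}
 r(H)=|H|-k(H),                                           \label{rank}
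\end{equation}
where $k(H)$ is the number of closed regions.

Let $H_1,\dots,H_c$ be the connected components of $H$. The ribbon graph
$H_i$ has $v_i$ vertices, genus $g_i$ and $n_i$ boundary circles. Its legs
are the $N_i=4v_i-2|H_i|$ remaining half-lines at its vertices. Each leg
lies on one circle, half of the legs are $\psi$ and half $\bar\psi$, and
$N_i\ge2$ because $G$ is connected and has external legs. Introducing the
defect $\kappa(H)=r(H)-\sum_i(v_i-1)$ we have
\begin{equation}
 \omega(H)=\sum_{i=1}^c\Big(2-\frac{N_i}2\Big)-2\kappa(H).  \label{omega}
\end{equation}
The defect is computed from an auxiliary connected graph $T(H)$. It has one
node for each $H_i$, one for each closed region, and a single node for all
open regions together. Each boundary circle is an edge, which joins its
component to the adjacent region. The number of independent cycles of $T(H)$
is $h=\sum_in_i-c-k(H)$. From (\ref{rank}) and Euler's relation
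$v_i-|H_i|+n_i=2-2g_i$ we obtain
\begin{equation}
 \kappa(H)=h+2\sum_ig_i\ \ge0 .                           \label{kappa}
\end{equation}

By (\ref{omega}) a connected subgraph has $\omega\ge0$ exactly when
$\kappa=0$ and $N\le4$. We then call it {\it divergent}. By (\ref{kappa}) it
is planar, one of its circles (the outer circle) bounds the only open
region, and each of the others is the whole boundary of a closed region. A
closed region contains no external legs, so by conservation of the fermion
number its circle carries as many legs $\psi$ as $\bar\psi$. A circle without
legs bounds an unbroken face, which is a closed region. The outer circle has
therefore at least two legs, and there are three types of divergent
subgraphs:
\begin{itemize}
\item[I.] $N=2$, both legs on the outer circle, $\omega=1$;
\item[II.] $N=4$, all legs on the outer circle, $\omega=0$;
\item[III.] $N=4$, $\omega=0$, with one pair $\bar\psi,\psi$ on the outer
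circle and the other pair on the boundary of a closed region, which we call
the cap.
\end{itemize}

To deal with disconnected subgraphs we need some special vectors in $Z_E$.
At a vertex $v$ we assign to the four half-lines the numbers
\begin{equation}
 (1,-1,1,-1)\ \ \text{for}\ \ \bar\psi\psi\bar\psi\psi,\qquad
 (1,\,q,-q,-1)\ \ \text{for}\ \ \bar\psi\bar\psi\psi\psi .   \label{t}
\end{equation}
Let $t^v_\ell$ be the sum of the numbers assigned to the ends of $\ell$ at
$v$. In the corners $\bar\psi\psi$, $\psi\bar\psi$, $\bar\psi\bar\psi$,
$\psi\psi$ the two sides which meet are respectively $LL$, $RR$, $LR$, $RL$.
With the weight $q$ for $L$ and $-1$ for $R$, the numbers (\ref{t}) cancel
in every corner. Summing over the corners of an unbroken face we see that
$t^v\in Z_E$.

Choose now a rooted spanning tree in $H_1$ and put $H'=H\setminus H_1$. The
$v_1-1$ vectors $t^v$, for $v$ in $H_1$ other than the root, vanish on $H'$.
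On the lines of the tree they form a triangular matrix with nonzero
diagonal. Therefore
\begin{equation}
 r(H')+v_1-1\ \le\ r(H)\ \le\ r(H')+r(H_1),               \label{split}
\end{equation}
the second inequality being just $Z_H\subset Z_{H'}\oplus Z_{H_1}$. This has
two consequences. Removing a component cannot increase $\kappa$; and if
$\kappa(H_1)=0$, then $Z_{H_1}$ is spanned by the $t^v$ and
$Z_H=Z_{H_1}\oplus Z_{H'}$.

We call a nonempty $H$ {\it irreducible} if it has no partition into
nonempty subsets with $Z_H=Z_{H'}\oplus Z_{H''}$. Every $H$ splits uniquely
into irreducible parts (the components of its matroid), and $\omega$ is
additive over them. Suppose that $H$ is irreducible and $c\ge2$. Then
$\kappa(H_i)\ge1$ for all $i$, and so $\kappa(H)\ge1$. Let $\nu$ be the
number of components with two legs. By (\ref{omega}),
\begin{equation}
 \omega(H)\le\nu-2\kappa(H).                              \label{nu}
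\end{equation}
A planar two-leg component with both legs on one circle has $\kappa=0$.
Each of our $\nu$ components therefore has either $g_i\ge1$ or two circles
with one leg each.

{\it For $q\neq1$, a region adjacent to a circle with one leg is open.}
This is clear if the leg is external. Otherwise the leg belongs to a line
$\ell$ inside the region, and by going around the circle we see that
$L(\ell)=R(\ell)$; the equation $qu=u$ then forces $u=0$. This is the only
place where we use $q\neq1$.

A component with two such circles is joined to the open node of $T(H)$ by
two edges. The resulting cycles are independent for different components, so
(\ref{kappa}) gives $\kappa(H)\ge\nu$. Together with $\kappa(H)\ge1$ and
(\ref{nu}) this implies $\omega(H)<0$. An irreducible subgraph with
$\omega\ge0$ is hence connected. If all irreducible parts of some $S\subset E$
have $\omega\ge0$, each connected component of $S$ is a union of such parts,
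and has $\omega\ge0$ by additivity. We have proved:

\begin{quote}
{\bf Proposition 1.} {\it Let $q\neq0,1$. If all irreducible parts of $S$
have $\omega\ge0$, then all connected components $S_i$ of $S$ are of type I,
II or III. Whenever the components are of these types,
$Z_S=\bigoplus_iZ_{S_i}$.}
\end{quote}

\section{Renormalisation}

We first make each amplitude finite, and then show that the subtractions
come from counterterms. Let $Z$ be a euclidean space of real dimension $n$
and let $O$ be $Z$ or $Z\setminus\{0\}$. We say that a family of
distributions $T_\tau$ {\it has degree} $\sigma$ on $O$ if it converges in
${\cal D}'(O)$ as $\tau\to0$ and the distributions $t^\sigma T_\tau(t\xi)$,
$0<t,\tau\le1$, are bounded in ${\cal D}'(O)$. Fix a smooth function $\chi$
of $|\xi|$, equal to 1 for $|\xi|\le1$ and to 0 for $|\xi|\ge2$. If $T_\tau$
has a noninteger degree $\sigma$ on $Z\setminus\{0\}$, then
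\begin{equation}
 \langle{\cal E}T_\tau,f\rangle=\lim_{j\to\infty}
 \big\langle T_\tau,\,(1-\chi(2^j\xi))\,(f-\chi f_p)\big\rangle,\qquad
 p=\max(-1,\lfloor\sigma-n\rfloor),                       \label{ext}
\end{equation}
is an extension of $T_\tau$ which has degree $\sigma$ on $Z$. Here $f_p$ is
the Taylor polynomial of order $p$ of $f$ at the origin, $f_{-1}=0$, and
${\cal E}T=0$ when $n=0$. The proof is in the Appendix.

We expand $s=s^0+s^1$ on each line and consider one term; $s_\ell$ denotes
the matrix element which stands on the line $\ell$. We put $d_\ell=1$ for a
leading and $d_\ell=\frac12$ for a soft line, and
\begin{equation}
 d(H)=\sum_{\ell\in H}d_\ell,\qquad
 \omega_d(H)=d(H)-2r(H)\le\omega(H),\qquad
 \sigma(H)=d(H)+\vartheta|H|,
\end{equation}
with $0<\vartheta|E|<\frac12$. For nonempty $H$ the number $\sigma(H)$ is
not an integer, and
$\lfloor\sigma(H)-2r(H)\rfloor=\lfloor\omega_d(H)\rfloor$, so that
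(\ref{ext}) will not depend on $\vartheta$.

We define recursively distributions $C_H$ and $R_H$ on $Z_H$. We put
$C_\emptyset=1$ and
\begin{equation}
 R_H=\sum_{S\subset H}C_S(\xi_S)\prod_{\ell\in H\setminus S}s_\ell(\xi_\ell),
                                                          \label{R}
\end{equation}
where $C_S$ is pulled back by the surjection $Z_H\to Z_S$. The products
exist because the $s_\ell$ are smooth for $\tau>0$. If $H$ is reducible,
$C_H$ is the tensor product of the $C$'s of its irreducible parts. If $H$ is
irreducible, we denote by $R'_H$ the sum (\ref{R}) without the term $S=H$,
and set
\begin{equation}
 C_H={\cal E}R'_H-R'_H .                                  \label{C}
\end{equation}
Let us show by induction on $|H|$ that this makes sense, and that
\begin{itemize}
\item[(R1)] $R_H$ has degree $\sigma(H)$ on $Z_H$;
\item[(R2)] $C_H$ is a combination of derivatives of the $\delta$-function at
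the origin of $Z_H$, of order at most $\omega_d(H)$. It vanishes unless all
irreducible parts of $H$ have $\omega_d\ge0$.
\end{itemize}
For reducible $H$ the sum (\ref{R}) factorises into a tensor product over
the irreducible parts, and both statements follow. Let $H$ be irreducible.
The cones $\xi_\ell\neq0$, $\ell\in H$, cover $Z_H\setminus\{0\}$. On such a
cone the terms with $\ell\in S$ vanish, so
$R'_H=R_{H\setminus\ell}\,s_\ell(\xi_\ell)$. By (K1) and (K2) the functions
$s_\ell$ converge, and $t^{d_\ell}s_\ell(t\xi_\ell)$ are bounded, in
$C^\infty$ of the cone. Hence $R'_H$ has degree $\sigma(H)$ on
$Z_H\setminus\{0\}$, and $R_H={\cal E}R'_H$ satisfies (R1).

The difference (\ref{C}) is supported at the origin. To find its order we
fix $\tau>0$. By the induction hypothesis each $C_S$ in $R'_H$ is a sum of
homogeneous terms, of homogeneity at least $-2r(S)-\omega_d(S)=-d(S)$, and it
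is multiplied by a smooth function. Thus $t^{\sigma(H)}R'_H(t\xi)$ is bounded
in ${\cal D}'(Z_H)$, and by (R1) so is $t^{\sigma(H)}C_H(t\xi)$. This
excludes the derivatives of order greater than $\sigma(H)-2r(H)$, and proves
(R2).

The renormalised amplitude ${\cal A}^{ren}_G$ is (\ref{amp}) with
$\prod_\ell s_\ell$ replaced by $R_E$. To control large $\xi$ we insert
$1=\chi(\xi_\ell)+(1-\chi(\xi_\ell))$ on each line, and consider the term in
which $H$ is the set of lines with the factor $\chi$. In this term
$R_E=R_H\prod_{\ell\notin H}s_\ell$. By (K1) the function which multiplies
$R_H$ converges in the Schwartz space of $Z_E$. Its integral along the fibres
of $Z_E\to Z_H$ is a convergent family of test functions with a fixed compact
support. By (R1), {\it ${\cal A}^{ren}_G$ has a limit as $\tau\to0$.}

It remains to interpret the terms with $S\neq\emptyset$ in $R_E$. By (R2)
and Proposition~1, the sum can be restricted to those $S$ whose components
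$S_i$ are divergent, and then $C_S=\prod_iC_{S_i}$. We define the {\it hull}
of $S_i$ as $S_i$ together with its closed regions and everything in them.
As a graph it is $S_i$ itself for types I and II. For type III it includes
the contents of the cap, and has two legs.

Two hulls are either nested or disjoint. Indeed, if $S_j$ lies in the cap of
$S_i$, the region of $S_j$ which contains $S_i$ contains also the external
legs of $G$. It is therefore the open region of $S_j$, and the hull of $S_j$
lies in the cap of $S_i$. If neither subgraph lies in the cap of the other,
the hull of $S_i$ is a connected set which misses $S_j$, and lies in the open
region of $S_j$.

The relations which define $Z_{S_i}$ come from the closed regions. The type
of $S_i$ and the distribution $C_{S_i}$ thus depend only on the hull, and not
on the graph around it. Let us call an {\it insertion} a graph $K$ with a
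family of vertex-disjoint divergent subgraphs, one of which, $S_0$, has the
hull $K$. Shrinking the maximal hulls to points we obtain a one-to-one
correspondence between the pairs $(G,S)$ and the graphs $G'$ in which some
vertices are marked, each marked vertex carrying an insertion.

Next we integrate over the lines of an insertion, with the $\delta$-functions
of its own unbroken faces. The rest of the graph depends on these lines only
through the Weyl operators $U(\eta_1),U(\eta_2),\dots$ collected along the
outer circle of $S_0$ between its consecutive legs. The dependence on the
$\eta_j$ is smooth, because they only shift the independent constraints of
$G'$ and enter its function $\Phi$. The $\eta_j$ are linear in the variables
of $S_0$, and the phases produced by (\ref{Weyl}) are quadratic.

For type II, $C_{S_0}$ is a multiple of the $\delta$-function. It sets all
$\eta_j$ to zero, and the insertion is a quartic vertex of the form
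(\ref{S}).

For type III, $C_{S_0}$ is again a multiple of the $\delta$-function. The
integral over the cap is a constant, finite for $\tau>0$, and the insertion
is a mass term $\Tr\bar\psi M\psi$.

For type I the outer circle has two arcs. The arc from $\bar\psi$ to $\psi$
ends on the left sides of both legs, and the other on their right sides. The
space $Z_{S_0}$ is spanned by the vectors $t^v$. Let $w_v$ be the sum of the
numbers (\ref{t}) on the legs attached at $v$. Cancellation in the corners
gives $\eta_1=-qw_v$ and $\eta_2=w_v$ on $t^v$. Hence
$(\eta_1,\eta_2)=(q\eta,-\eta)$ on all of $Z_{S_0}$, for a linear function
$\eta$, and the legs appear only in the combination
\begin{equation}
 \Tr\bar\psi\,U(q\eta)\,\psi\,U(-\eta)=\Tr\bar\psi\,e^{i\eta\cdot\Pi}\psi .
                                                          \label{two}
\end{equation}
As $C_{S_0}$ has order at most one, the quadratic phases do not contribute.
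The insertion is $\Tr\bar\psi(M+M^\alpha\Pi_\alpha)\psi$, with the same
$\Pi_\alpha$ as in the classical action.

We define $-\delta\cS$ as the sum of all insertions, each with the weight
which it has in the expansion of $e^{-V}$. With labelled vertices our
correspondence preserves the Wick contractions. The number of ways to
distribute the labels converts the factor $1/n!$ of $G$ into the product of
the corresponding factors of $G'$ and of the insertions, and no signs arise
since all vertices are even. The sum of the renormalised amplitudes is
therefore exactly the perturbation series of $\cS+\delta\cS$.

Finally we determine the symmetries of $\delta\cS$. The construction is
linear in each kernel and does not act on colour. It commutes with
$\xi\to e^{i\varphi}\xi$, because the spaces $Z_H$ are complex and $\chi$ is
radial. By (K3) the counterterms are rotation-invariant, so $M$ is a
combination of $1,\gamma_3$, and $M^\alpha$ of
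$\gamma^\alpha,\gamma_3\gamma^\alpha$. If $S_0$ contains a soft line, then
$\omega_d(S_0)<\omega(S_0)$; by (R2) the quartic and the kinetic counterterms
are thus built from $s^0$ alone. For real $q$ the construction commutes also
with $\xi\to\bar\xi$, and by (K3) these counterterms inherit the reflection
invariance of $V$. We collect what we have obtained.

\begin{quote}
{\bf Theorem.} {\it Let $q\neq0,1$, let (\ref{mass}) hold, and let $V$ be any
rotation-invariant interaction (\ref{S}). There are counterterms
\begin{equation}
 \delta\cS=\Tr\bar\psi\,\big((\zeta_0+\zeta_3\gamma_3)\gamma^\alpha\Pi_\alpha
 -\delta A-\delta B\,\gamma_3\big)\psi+\delta V            \label{ct}
\end{equation}
such that all connected correlation functions of $\cS+\delta\cS$, smeared
with Schwartz functions, converge order by order as $\tau\to0$. The
counterterms are formal power series in the couplings, and $\delta V$ is a
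rotation-invariant interaction of the form (\ref{S}) which starts at the
second order. The coefficients of the bilinear terms are colour matrices,
and $\delta\cS$ has all colour symmetries of $V$. The counterterms
$\zeta_0$, $\zeta_3$, $\delta V$ do not depend on $A$ and $B$. If $q$ is real
and $V$ is reflection-invariant, then $\delta V$ is reflection-invariant and
$\zeta_3=0$.}
\end{quote}

The constants $\zeta_0,\zeta_3$ are absorbed by rescaling the two spinor
components, so {\it $q$ is not renormalised}. By (\ref{qOmega}) and the last
statement of the theorem, the six-vertex model (\ref{GN}) is renormalisable
for $0<\Omega<1$, with no further vertices and with $\Omega$ fixed.

The massless case $A=B=0$, $F\neq0$, is covered as well if we take $Q^{-1}$
in (\ref{prop}) on the complement of the zero modes, since (K1)--(K3) remain
true. The kernels are then off-diagonal. Both they and $V$ are invariant
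under $\psi\to\gamma_3\psi$, $\bar\psi\to-\bar\psi\gamma_3$, which acts on
$V$ as the rotation by $\pi$. Hence $\delta A=\delta B=0$.

Let us examine the two excluded values. At $q=0$ a face bounded by left
sides only gives $\Tr1$, and the amplitudes do not exist even for $\tau>0$.
At $q=1$ we assume (\ref{mass}) and take one colour, with
\begin{equation}
 V=\lambda\,\Tr\bar\psi_i\bar\psi_j(\gamma_3\psi)_j\psi_i .   \label{bad}
\end{equation}
By (\ref{nu}), Proposition~1 can fail only when $\nu\ge2$. Up to the order
$\lambda^2$ this happens only in the chain of two crossed tadpoles, which has
no subgraphs of types I--III. Our counterterms make all the other graphs
finite. The two crossed contractions of (\ref{bad}) add up to (\ref{tad})
with $s(\xi)$ replaced by
\begin{equation}
 \Sigma(\xi)=\gamma_3s(\xi)+s(-\xi)\gamma_3
 =2\gamma_3s^0(\xi)+O(|\xi|^{-1/2}).
\end{equation}
For $q=1$ the operators $U(\xi)$ are eigenvectors of $\Pi_\alpha$, and
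$\Delta_\tau$ acts on them by a smooth matrix $\hat\Delta(\xi)$, with
$\hat\Delta(0)\to-(A+B\gamma_3)^{-1}$ as $\tau\to0$. The sum of the chains is
a nonzero multiple of
\begin{equation}
 \lambda^2\!\int\! d^2\xi\;\Tr\!\big(\bar\psi U(\xi)\big)\,
 \Sigma\hat\Delta\Sigma\;\Tr\!\big(\psi U(-\xi)\big)
 =c\,\lambda^2\log\tau\;(\Tr\bar\psi)(A-B\gamma_3)^{-1}(\Tr\psi)+O(1),
                                                          \label{div}
\end{equation}
where $c\neq0$ by (\ref{s0}). This functional is not a combination of the
bilinear terms in (\ref{ct}). Those all vanish for
$\bar\psi\propto|1\rangle\langle1|$, $\psi\propto|0\rangle\langle0|$ in the
oscillator basis, while (\ref{div}) does not.

A different choice of the counterterms does not help. To keep the
first-order two-point function and the second-order four-point function
finite, we can change the first-order bilinear and the second-order quartic
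counterterms only by convergent amounts. In the second-order two-point
function such changes add convergent reducible graphs, and tadpoles whose
line has a kernel $O(|\xi|^{-1})$. The crossed tadpoles converge, and the
planar ones are mass terms. Therefore:

\begin{quote}
{\bf Proposition 2.} {\it For $a=b=0$, no counterterms of the form
(\ref{ct}) make the model (\ref{bad}) finite to the second order.}
\end{quote}

\section{Concluding remarks}

We have shown that the Dirac operator obtained from the truncated Heisenberg
space defines a renormalisable theory for all torsion couplings except
$(a,b)=(0,0)$ and $(-2/\epsilon,0)$, whatever the ordering of the fields in
the interaction. The coupling $b$, which was set to zero in \cite{BMN}, is as
effective as $a$. On the circle $|q|=1$ the magnetic field $F$ vanishes, and
yet the model is renormalisable at every point of it other than $q=1$. What
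controls the UV/IR mixing is thus the difference between the left and the
right action of the momenta; a discrete spectrum is not needed.

That $\Omega$ is not renormalised was found at one loop, for the orientable
model, in \cite{LVW}. There one may expect it from the magnetic translations
$\psi\to U(\eta)\psi U(-\bar q\eta)$, which commute with $\Pi_\alpha$ and
preserve $V_o$. The non-orientable vertices break this symmetry when
$q\neq1$. The result holds nevertheless to all orders, because the divergent
two-point graphs still depend only on the combination (\ref{two}).

With orientable vertices only, the legs on each circle alternate and circles
with one leg do not occur. Our argument then works also for $q=1$, and gives
in the massive case another proof of the theorem of \cite{VT}. As a check of
the Feynman rules we note that a face bounded only by left or only by right
sides gives, in the normalisation of (\ref{GN}), the Jacobian
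$(1\pm\Omega)^{-2}$. These are the factors which appear in the one-loop
results of \cite{LVW}.

Our results are perturbative, and they concern the reduced action: we have
not studied the limit of the finite-matrix theories. Also, the vertex
(\ref{bad}) is odd under the reflection, which is not a symmetry of the
operator (\ref{D}) with $B\ne0$. Proposition~2 therefore says nothing about
the reflection-invariant non-orientable vertices at $\Omega=0$, and we leave
this case open. The flow of the ten couplings is now well defined, and it
would be interesting to find its asymptotically free directions.

\section*{Appendix: the propagator and the extension of distributions}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

To derive (K1)--(K3) we write
\begin{equation}
 \Delta_\tau=D'\Big(\int_\tau^1dt\,e^{-tQ}+Q^{-1}e^{-Q}\Big).  \label{A1}
\end{equation}
Multiplication by $\Pi_\alpha$ acts on the kernels as $i\partial_\alpha$ plus
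a constant multiple of $F\epsilon_{\alpha\beta}\xi_\beta$. The kernel of
$Q^{-1}e^{-Q}$ is a radial Schwartz function, diagonal in spin. For $F=0$ it
is the Fourier transform of such a function. For $F\neq0$ it is a sum over
the Landau levels, with exponentially decreasing coefficients, of Laguerre
functions whose Schwartz seminorms grow polynomially. The kernel of $e^{-tQ}$
is given by Mehler's formula (compare \cite{GRV}),
\begin{equation}
 h_t(\xi)=\frac{F\,e^{t(F\gamma_3+A^2-B^2)}}{4\pi\sinh Ft}\;
 e^{-\frac14F\coth(Ft)\,|\xi|^2}
 =\frac{e^{-|\xi|^2/4t}}{4\pi t}\,\big(1+t\rho(t,\xi)\big),    \label{A2}
\end{equation}
where $\rho$ is smooth on $[0,1]\times\mathbb R^2$ and the case $F=0$ is
understood as a limit. Property (K3) is now evident. Since
$F\coth Ft\ge1/t$, each derivative of $h_t$ is bounded by $e^{-|\xi|^2/4t}$
times a polynomial in $|\xi|$ and $1/t$. This gives (K1), and (K2) for
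$|\xi|\ge1$.

The operator $i\gamma^\alpha\partial_\alpha$, applied to the first term in
(\ref{A2}) and integrated over $t$, gives (\ref{s0}). All other contributions
to the integral in (\ref{A1}) have the form
$\int_\tau^1dt\,t^{-1}e^{-|\xi|^2/4t}\tilde\rho(t,\xi)$ with smooth
$\tilde\rho$. For $|\xi|\le1$ we have therefore
$|\partial^ks^0|\le CI_{k+1}$ and $|\partial^ks^1|\le C(1+I_k)$, where
\begin{equation}
 I_k=\int_0^1dt\;t^{-1-k/2}\,e^{-|\xi|^2/8t}.
\end{equation}
As $I_0\le C(1+|\log|\xi||)$ and $I_k\le C|\xi|^{-k}$ for $k\ge1$, this
proves (K2).

The statement about (\ref{ext}) is a version with a parameter of a standard
extension theorem \cite{BF,Meyer}, and we include the proof for
completeness. Put $\chi_j(\xi)=\chi(2^j\xi)-\chi(2^{j+1}\xi)$ for $j\ge0$. A
bounded set of distributions is equicontinuous, so there are $C$ and $m$,
independent of $j$ and $\tau$, such that
\begin{equation}
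 |\langle T_\tau,\chi_jf\rangle|\le C\,2^{j(\sigma-n)}\,
 \|f(2^{-j}\,\cdot)\|_{C^m({\rm supp}\,\chi_0)} .          \label{A4}
\end{equation}
The limit (\ref{ext}) is the series
$\sum_j\langle T_\tau,\chi_j(f-\chi f_p)\rangle$, plus one term with $1-\chi$
in place of $\chi_j$, which is estimated like the term $j=0$. By Taylor's
theorem the $j$-th term is $O(2^{j(\sigma-n-p-1)})$, and $\sigma-n<p+1$. The
series converges uniformly in $\tau$, and so it defines distributions which
have a limit as $\tau\to0$. They agree with $T_\tau$ away from the origin.

It remains to show that
$\langle{\cal E}T_\tau,f(\cdot/t)\rangle=O(t^{n-\sigma})$. For $j\geq 1$ and
$2^{-j}\le t$, (\ref{A4}) bounds the $j$-th term by
$C\,2^{j(\sigma-n)}(2^{-j}/t)^{p+1}$, and these bounds sum to
$O(t^{n-\sigma})$. In the remaining terms we treat the function and its
Taylor polynomial separately. The support of $f(\cdot/t)$ meets a bounded
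number of the remaining shells, each of size comparable to $t$, and they
contribute $O(t^{n-\sigma})$. A Taylor term of order $i\le p$ contributes at
most $C\,t^{-i}\sum_{2^{-j}\ge t}2^{j(\sigma-n-i)}$. This is also
$O(t^{n-\sigma})$, because $\sigma-n-i>0$.

\end{document}
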